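\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B^n}
\newcommand{\cB}{\overline{\mathbb B^n}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Hq}{\mathbb H}
\renewcommand{\S}{\mathbb S}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\om}{\omega_{\S^2}}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\oneforms}{\bigwedge\nolimits^1(\R^n)^*}

\begin{document}

\title[Hopf lifts of maps in $W^{s,p}(\B;\S^2)$]{Hopf lifts of maps in $W^{s,p}(\B;\S^2)$:\\ all orders, exponents and dimensions}
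\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$, $s>0$ and $1\leq p<\infty$, we determine which maps $u\in W^{s,p}(\mathbb B^n;\mathbb S^2)$ lift through the Hopf fibration to $W^{s,p}(\mathbb B^n;\mathbb S^3)$. All of them do precisely when $sp<2$ or $sp\geq n$. For $sp\geq 2$, a lift exists if and only if $u^*\omega_{\mathbb S^2}$, or an explicit substitute for it when $s<1$, has a primitive in $L^{sp}$. The proof rests on a non-abelian version of Mironescu's factorization of circle-valued maps. We also find the exponents $p\geq 2$ for which smooth pairs are dense among the pairs $(u,\eta)\in W^{1,p}\times L^p$ with $d\eta=u^*\omega_{\mathbb S^2}$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Viewing $\S^3$ as the group of unit quaternions and $\S^2$ as the set of its purely imaginary elements, the Hopf fibration $h\colon\S^3\to\S^2$ is the circle bundle given by $h(g)=g\qi\bar g$. A \emph{Hopf lift} of a map $u\colon\B\to\S^2$ is a map $\hat u\colon\B\to\S^3$ with $h\circ\hat u=u$. Here $\B$ is the unit ball of $\R^n$, $n\geq2$.

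Since the ball is contractible, smooth maps have smooth lifts. Sobolev maps need not have lifts of the same regularity. Answering a question of Rivi\`ere \cite{Riviere}, Guerra, Lamy and Zemas \cite[Theorem~1.1]{GLZ} showed that $u\in W^{1,2}(\mathbb B^3;\S^2)$ has a lift in $W^{1,2}$ if and only if $u^*\om=d\eta$ for some $\eta\in L^2$. The purpose of this note is to solve the lifting problem in every space $W^{s,p}(\B;\S^2)$ with $s>0$ and $1\leq p<\infty$.

We first have to say what replaces the pullback form. Let $sp\geq2$. If $s\geq1$, then $u\in W^{1,sp}$ by the Gagliardo--Nirenberg inequality, and we simply put
\[
Ju:=u^*\om\,.
\]
If $s<1$, the map $u$ need not be weakly differentiable. We then mollify $u$ at scale $t$ and compose the result with a smooth truncation of $y\mapsto y/|y|$. This yields a smooth $\R^3$-valued map $w(x,t)$, defined precisely in \eqref{eq:w}, and we put
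\begin{equation}\label{eq:J}
Ju:=-3\sum_{1\leq j<\ell\leq n}\Big(\int_0^1\partial_tw\cdot(\partial_jw\times\partial_\ell w)\,dt\Big)\,dx^j\wedge dx^\ell\,.
\end{equation}
We will see that the integrals converge for a.e.\ $x$ and that, as for $s\geq1$, $Ju$ belongs to $L^{sp/2}$. Our main result is the following.

\begin{theorem}\label{thm:lifting}
Let $n\geq2$, $s>0$ and $1\leq p<\infty$.
\begin{enumerate}
\item If $sp<2$ or $sp\geq n$, every $u\in W^{s,p}(\B;\S^2)$ has a Hopf lift in $W^{s,p}(\B;\S^3)$.
\item If $sp\geq2$, a map $u\in W^{s,p}(\B;\S^2)$ has a Hopf lift in $W^{s,p}(\B;\S^3)$ if and only if there is $\eta\in L^{sp}\big(\B;\oneforms\big)$ such that
\begin{equation}\label{eq:criterion}
d\eta=Ju\quad\text{in }\mathcal D'(\B)\,.
\end{equation}
\item If $2\leq sp<n$, some maps in $W^{s,p}(\B;\S^2)$ have no Hopf lift in $W^{s,p}(\B;\S^3)$.
\end{enumerate}
\end{theorem}

The result of \cite{GLZ} is the case $(n,s,p)=(3,1,2)$ of (ii). Note that no differentiability is asked of $\eta$, however large $s$ is.

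For $s=1$, statements (i) and (iii) are known. They are due to Bethuel and Chiron \cite{BC} and Bethuel \cite{Bethuel20}, apart from the case $p=n=2$, for which see \cite[Chapter~5]{Helein}. In particular, the range $s=1$, $p<2$, about which \cite{GLZ} asks, is covered by \cite{BC}. Lifts of maps of finite Faddeev energy were built by Auckly and Kapitanski \cite{AK10}, and the case $s=1$ of (ii) is a short consequence of their nonlinear Poincar\'e lemma \cite{AK03}. The main new content of Theorem~\ref{thm:lifting} is thus the case $s\neq1$, in which we are not aware of an earlier classification. The corresponding problem for coverings was settled in \cite{BBM00,BC,MVS}.

Two difficulties appear when $s<1$. There is no differential equation for the lift to integrate, and the averaging argument which produces lifts with vortices requires $p<2$ rather than $sp<2$. For the closely related method of singular projections, Detaille \cite{Detaille} proved that such a restriction cannot be removed. We get around both difficulties by rotating $u$ into a map which lies in all Sobolev spaces with the same value of $sp$. For $q>0$ we write
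\[
X^q:=\bigcap_{1\leq r<\infty}W^{q/r,\,r}\,,
\]
so that $X^q\subset W^{1,q}$ if $q\geq1$.

\begin{theorem}\label{thm:factorization}
Let $s>0$, $1\leq p<\infty$, $(s,p)\neq(1,1)$ and $q:=sp$. Every $u\in W^{s,p}(\B;\S^2)$ can be written as
\begin{equation}\label{eq:factorization}
u=g\,v\,\bar g\,,\qquad g\in W^{s,p}(\B;\S^3)\,,\quad v\in X^q(\B;\S^2)\,,
\end{equation}
in such a way that the following holds.
\begin{enumerate}
\item If $u$ has a Hopf lift in $W^{\sigma,r}$ for some $(\sigma,r)\neq(1,1)$ with $r\geq1$ and $\sigma r=q$, then $v$ has a Hopf lift in $X^q$, and $u$ has one in $W^{s,p}$.
\item If $q\geq n$, then $v\in C^\infty(\cB;\S^2)$.
\end{enumerate}
\end{theorem}

The model for \eqref{eq:factorization} is the factorization $u=e^{i\varphi}v$ of circle-valued maps, with $\varphi\in W^{s,p}$ and $v\in W^{1,sp}$. It was found by Bourgain and Brezis \cite{BB} in $H^{1/2}$ and by Mironescu \cite{Mironescu} in general, see also \cite{BMbook}. Mironescu obtains $\varphi$ by integrating a truncated phase derivative across scales. We follow this idea, with parallel transport in $\S^3$ in place of the integral. We also use the scale below which a mollification stays near the target, a device taken from Bourgain, Brezis and Mironescu \cite{BBM05}, whose treatment of degree and Jacobians inspired \eqref{eq:J}.

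Finally, it is deduced in \cite[Theorem~1.2]{GLZ} that, for $n=3$ and $p=2$, pairs $(u,\eta)$ with $d\eta=u^*\om$ are limits of smooth pairs subject to the same constraint. Their argument, together with a converse, gives the exact range of validity of this property.

\begin{theorem}\label{thm:approximation}
Let $n\geq 2$, $2\leq p<\infty$, and let $\mathcal P$ be the set of all pairs
\[
(u,\eta)\in W^{1,p}(\B;\S^2)\times L^p\big(\B;\oneforms\big)\quad\text{with}\quad d\eta=u^*\om\,.
\]
The elements of $\mathcal P$ which are smooth on $\cB$ are strongly dense in $\mathcal P$ if and only if $p<3$ or $p\geq n$.
\end{theorem}

\section{Preliminaries}

\subsection{The Hopf map}\label{subsec:hopf}
Let $\Hq$ be the quaternions, with Euclidean inner product $\cdot$, and identify $\R^3$ with the span of $\qi,\qj,\qk$. For $a,b\in\R^3$ one has $[a,b]:=ab-ba=2\,a\times b$, and for $g\in\S^3$ the map $a\mapsto ga\bar g$ is a rotation of $\R^3$. The fibre of $h$ through $g$ is $g\,\S^1$, where $\S^1:=\{e^{\qi\varphi}\colon\varphi\in\R\}$, and
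\begin{equation}\label{eq:equivariance}
h(gg')=g\,h(g')\,\bar g\qquad\text{for }g,g'\in\S^3\,.
\end{equation}
For $y\in\R^3$ and $a\in\Hq$ we set
\begin{equation}\label{eq:P}
P_ya:=\tfrac12(a-ya\qi)\,.
\end{equation}
If $y\in\S^2$, then $a\mapsto-ya\qi$ is an isometric involution. Hence $P_y$ is the orthogonal projection onto $\{a\colon ya=a\qi\}$, which is the $2$-plane with unit circle $h^{-1}(y)$.

We regard
\[
\om=y^1dy^2\wedge dy^3+y^2dy^3\wedge dy^1+y^3dy^1\wedge dy^2
\]
as a form on $\R^3$, so that $d\om=3\,dy^1\wedge dy^2\wedge dy^3$. On $\S^3$, write $\bar g\,dg=\mu_1\qi+\mu_2\qj+\mu_3\qk$ and $\theta:=-\mu_1$. Then $dh=2g(\mu_3\qj-\mu_2\qk)\bar g$ and $d\mu_1=-2\mu_2\wedge\mu_3$, whence
\begin{equation}\label{eq:theta}
h^*\om=4\,\mu_2\wedge\mu_3=2\,d\theta\,.
\end{equation}
If $\hat u$ is a weakly differentiable lift of $u$, the $\R^3$-valued form $B:=d\hat u\,\overline{\hat u}$ satisfies
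\begin{equation}\label{eq:B}
du=2B\times u\,,\qquad \hat u^*\theta=-u\cdot B\,.
\end{equation}

The curvature of an $\R^3$-valued $1$-form $A$ has components
\[
F_{\alpha\beta}(A):=\partial_\alpha A_\beta-\partial_\beta A_\alpha-[A_\alpha,A_\beta]\,.
\]
Let $A=A_t\,dt+\sum_jA_j\,dx^j$ be smooth, and let $G(x,t)\in\S^3$ be a smooth solution of $\partial_tG=A_tG$. Then $\partial_t(\bar G\partial_jG)=\bar G(\partial_jA_t)G$ and $\partial_t(\bar GA_jG)=\bar G(\partial_tA_j+[A_j,A_t])G$. Subtracting,
\begin{equation}\label{eq:transport}
\partial_tK_j=\bar G\,F_{jt}(A)\,G\,,\qquad\text{where }K_j:=\bar G(\partial_jG-A_jG)\,.
\end{equation}

\subsection{Some basic facts about Sobolev spaces}\label{subsec:sobolev}
For $s\notin\N$, $W^{s,p}=B^s_{p,p}$ is the Sobolev--Slobodeckij space. We use the Gagliardo--Nirenberg inclusion \cite[Theorem~1]{BM18}: if $(s,p)\neq(1,1)$, then
\begin{equation}\label{eq:GN}
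W^{s,p}\cap L^\infty(\B)\subset W^{\sigma,r}(\B)\qquad\text{for }0<\sigma\leq s\,,\quad\sigma r=sp\,.
\end{equation}
We also use that $W^{s,p}\cap L^\infty(\B)$ is an algebra for all $s>0$ and $1\leq p<\infty$. See \cite[Chapter~4]{RS} for $s\notin\N$; for $s\in\N$ this follows from the Leibniz rule and \eqref{eq:GN}. Together with \eqref{eq:equivariance}, it shows that for $g\in W^{s,p}(\B;\S^3)$,
\begin{equation}\label{eq:rotate}
v\text{ has a lift in }W^{s,p}\quad\Longleftrightarrow\quad gv\bar g\text{ has a lift in }W^{s,p}\,.
\end{equation}

Let $E$ be Stein's extension operator for $\B$ \cite[Chapter~VI]{Stein}, multiplied by a fixed cut-off function. It is bounded on $L^\infty$ and on all Sobolev spaces of integer order, hence by interpolation on all $W^{s,p}$. Let $\rho$ be a real Schwartz function whose Fourier transform has compact support and equals $1$ near the origin, and let $\rho_t:=t^{-n}\rho(\cdot/t)$. The \emph{mollification} of a measurable map $u\colon\B\to\Hq$ with $|u|\leq1$ is
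\[
U(x,t):=(\rho_t*Eu)(x)\,,\qquad(x,t)\in\Cyl:=\cB\times(0,1]\,.
\]
It converges a.e.\ to $u$ as $t\to0$. After replacing $\rho$ by $\rho_T$ with $T$ large, we may assume that $|U(\cdot,1)|\leq1/4$ for all such $u$.

Fix also a smooth function $\chi$ with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$, and set $\Pi(y):=\chi(|y|)\,y/|y|$ for $y\in\Hq$. For $u\colon\B\to\S^2$, the map appearing in \eqref{eq:J} is
\begin{equation}\label{eq:w}
w:=\Pi\circ U\in C^\infty(\Cyl;\R^3)\,,\qquad\text{and it satisfies }w(\cdot,1)=0\,.
\end{equation}
The form $Ju$ depends on these choices, but Theorem~\ref{thm:lifting} holds for each of them.

On $\Cyl$, we write $\nabla$ for the derivative in $x$ and $D$ for the derivative in $(x,t)$. The next lemma is a form of the usual trace theory.

\begin{lemma}\label{lem:trace}
Let $s\in(0,\infty)\setminus\N$ and $1\leq p<\infty$. For smooth $Z$ on $\Cyl$, consider the condition
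\begin{equation}\label{eq:trace}
\int_{\B}\int_0^1\big|t^{j+1-s}\,\nabla^j\partial_tZ\big|^p\,\frac{dt}t\,dx<\infty\qquad\text{for all }j\geq0\,.
\end{equation}
\begin{enumerate}
\item If $Z$ satisfies \eqref{eq:trace}, then $Z(\cdot,t)$ converges a.e., as $t\to0$, to a map in $W^{s,p}(\B)$.
\item The mollification $U$ of a map $u\in W^{s,p}(\B)$ satisfies \eqref{eq:trace}, and
\begin{equation}\label{eq:sup}
\sup_{0<t\leq1}\big|t^{j+1-s}\,\nabla^j\partial_tU(\cdot,t)\big|\in L^p(\B)\qquad\text{for all }j\geq0\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By H\"older's inequality $\int_0^1|\partial_tZ|\,dt<\infty$ a.e., so the limit exists and equals $Z(\cdot,1)-\int_0^1t\partial_tZ\,\frac{dt}t$. For an integer $k>s$, condition \eqref{eq:trace} makes this integral an admissible representation in the $J$-method for the real interpolation space $(L^p,W^{k,p})_{s/k,p}=W^{s,p}$, see \cite[Chapter~7]{AF}.

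(ii) The Littlewood--Paley description of $B^s_{p,p}$ \cite[Chapter~2]{RS} gives
\[
\int_0^1t^{-sp}\|\phi_t*Eu\|_{L^p}^p\,\frac{dt}t<\infty
\]
whenever $\phi$ has Fourier transform in $C_c^\infty(\R^n\setminus\{0\})$. The components of $t^{j+1}\nabla^j\partial_tU$ are of the form $\phi_t*Eu$ for such $\phi$, and so are their images under $t\partial_t$. This proves \eqref{eq:trace}. It also proves \eqref{eq:sup}, thanks to the one-dimensional inequality $\sup_{(0,1]}|b|^p\leq C\int_0^1(|b|^p+|tb'|^p)\,\frac{dt}t$.
\end{proof}

\begin{lemma}[cf.\ \cite{BBM05}]\label{lem:scale}
Let $u\in W^{s,p}(\B;\Hq)$ with $|u|\leq1$ and $(s,p)\neq(1,1)$. There is a measurable $\lambda\colon\B\to(0,1]$ with $\int_{\B}\lambda^{-sp}<\infty$ such that, for a.e.\ $x$,
\[
|U(x,t)-u(x)|\leq\tfrac18\qquad\text{for all }0<t\leq\lambda(x)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:GN} we may assume $s<1$. By \eqref{eq:sup} there is a positive $b\in L^p(\B)$ with $|\partial_tU|\leq b\,t^{s-1}$, hence $|U-u|\leq b\,t^s/s$. Take $\lambda:=\min\{1,(s/(8b))^{1/s}\}$.
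\end{proof}

\subsection{Tame maps}\label{subsec:tame}
We call a smooth map $Z$ on $\Cyl$ \emph{tame} if $|D^jZ|\leq C_j\,t^{-j}$ for all $j\geq0$. Mollifications of bounded maps are tame. Tameness is preserved by products, by composition with smooth maps between Euclidean spaces, and by the operators $t\partial_t$ and $t\partial_j$. It is also preserved by parallel transport.

\begin{lemma}\label{lem:ode}
Let $a\colon\Cyl\to\R^3$ be such that $ta$ is tame. Then the solution of $\partial_tG=aG$, $G(\cdot,1)=1$, takes values in $\S^3$ and is tame.
\end{lemma}

\begin{proof}
The solution is smooth, and $|G|=1$ because $a$ is imaginary. Let $\gamma\neq0$ be a multi-index in $x$, and assume the required bounds for $x$-derivatives of lower order. Then
\[
\partial_t(\bar G\,\partial^\gamma G)=\bar G\big(\partial^\gamma(aG)-a\,\partial^\gamma G\big)=O(t^{-|\gamma|-1})\,,
\]
since the highest derivative of $G$ cancels. Integration over $(t,1)$ gives $|\partial^\gamma G|\leq Ct^{-|\gamma|}$. Derivatives involving $t$ are then estimated inductively from the equation.
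\end{proof}

For $q>0$, we say that a relatively open set $\cO\subset\Cyl$ is \emph{$q$-large} if there is a measurable $\lambda\colon\B\to(0,1]$ such that
\begin{equation}\label{eq:large}
\int_{\B}\lambda^{-q}<\infty\qquad\text{and}\qquad\{x\}\times(0,\lambda(x)]\subset\cO\quad\text{for a.e. }x\,.
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $Z$ be tame, with $\partial_tZ=0$ on a $q$-large set $\cO$. Then $z:=\lim_{t\to0}Z(\cdot,t)$ exists a.e.\ and belongs to $X^q$. If $q\geq1$, then also $\nabla Z(x,t)=\nabla z(x)$ for a.e.\ $x$ and all $t\leq\lambda(x)$.
\end{lemma}

\begin{proof}
As $\cO$ is open, $\nabla^j\partial_tZ$ vanishes on $\cO$ for every $j$. So, for a.e.\ $x$, $\nabla^jZ(x,\cdot)$ is constant on $(0,\lambda(x)]$, and tameness gives
\[
|t^{j+1}\nabla^j\partial_tZ(x,t)|\leq C_j\mathbf 1_{\{t>\lambda(x)\}}\,,\qquad|\nabla^jZ(x,t)|\leq C_j\,\lambda(x)^{-j}\,.
\]
Let $r\geq1$ and $\sigma:=q/r$. If $\sigma\notin\N$, the first bound and $\int_{\lambda}^1t^{-q-1}dt\leq\lambda^{-q}/q$ allow us to apply Lemma~\ref{lem:trace}(i) in $W^{\sigma,r}$. If $\sigma\in\N$, then $\lambda^{-j}\in L^r$ for $j\leq\sigma$, and by the second bound and dominated convergence $Z(\cdot,t)\to z$ in $W^{\sigma,r}$. The case $\sigma=1$ gives the last assertion.
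\end{proof}

\subsection{Lifting and approximation results of order at most one}\label{subsec:known}
We begin with the averaging argument, which goes back to the projection method of Hardt and Lin \cite{HL}. For $s=1$ the statement is contained in \cite{BC}.

\begin{lemma}\label{lem:average}
If $0<s\leq1$ and $1\leq p<2$, every $u\in W^{s,p}(\B;\S^2)$ has a Hopf lift in $W^{s,p}$.
\end{lemma}

\begin{proof}
For $y\in\S^2$, $P_y$ is an orthogonal projection of rank two. Hence $c_p:=\int_{\S^3}|P_ya|^{-p}\,da$ is finite and independent of $y$. By Fubini's theorem, for a.e.\ $a\in\S^3$ the map $\hat u_a:=P_ua/|P_ua|$ is defined a.e., and it is a lift of $u$. By \eqref{eq:P},
\[
|\hat u_a(x)-\hat u_a(x')|\leq\frac{|u(x)-u(x')|}{|P_{u(x)}a|}\,.
\]
If $s<1$, the Gagliardo seminorms therefore satisfy $\int_{\S^3}[\hat u_a]_{W^{s,p}}^p\,da\leq c_p[u]_{W^{s,p}}^p$, and a.e.\ $a$ will do. If $s=1$, we find in the same way that $|\nabla u|/|P_ua|\in L^p$ for a.e.\ $a$. This function dominates the gradients of $P_ua/(|P_ua|^2+\eps^2)^{1/2}$, and letting $\eps\to0$ gives $\hat u_a\in W^{1,p}$.
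\end{proof}

The next proposition extends the smooth lifting lemma \cite[Lemma~2.1]{HR} to Sobolev maps. Its second step, the integration of a flat $L^2$-connection, is the nonlinear Poincar\'e lemma of \cite{AK03}, applied to $\S^2$-valued maps in \cite{AK10}. We include a short proof.

\begin{proposition}\label{prop:first}
Let $2\leq p<\infty$, $u\in W^{1,p}(\B;\S^2)$ and $\eta\in L^p\big(\B;\oneforms\big)$. Then $d\eta=u^*\om$ if and only if $u$ has a Hopf lift $\hat u\in W^{1,p}(\B;\S^3)$ with $2\hat u^*\theta=\eta$. Such a lift solves
\begin{equation}\label{eq:liftODE}
d\hat u=B\hat u\,,\qquad B:=\tfrac12(u\times du-\eta\,u)\,,
\end{equation}
and in particular it is smooth on $\cB$ if $u$ and $\eta$ are.
\end{proposition}

\begin{proof}
Given such a lift, \eqref{eq:liftODE} follows from \eqref{eq:B}. The form $\theta$ is the restriction of a form on $\Hq$ with linear coefficients, so $d(\hat u^*\theta)=\hat u^*d\theta$ by approximation in $W^{1,2}(\B;\Hq)$. Thus \eqref{eq:theta} gives $d\eta=u^*\om$. Conversely, assume $d\eta=u^*\om$ and define $B\in L^p$ by \eqref{eq:liftODE}.

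\emph{Step 1: $B$ is flat.} Let $J_{j\ell}:=u\cdot(\partial_ju\times\partial_\ell u)=\partial_j\eta_\ell-\partial_\ell\eta_j\in L^1$, and note that $\partial_ju\times\partial_\ell u=J_{j\ell}\,u$. Approximating $u$ boundedly a.e.\ and in $W^{1,2}$ by smooth $\R^3$-valued maps, we may use the product rule to get
\[
2(\partial_jB_\ell-\partial_\ell B_j)=2\,\partial_ju\times\partial_\ell u-J_{j\ell}\,u+\eta_j\partial_\ell u-\eta_\ell\partial_ju=J_{j\ell}\,u+\eta_j\partial_\ell u-\eta_\ell\partial_ju\,.
\]
The right-hand side equals $(2B_j)\times(2B_\ell)=2[B_j,B_\ell]$. Hence $F(B)=0$, and in particular $dB\in L^1$.

\emph{Step 2: solution of $dg=Bg$.} By dilation and convolution we find $\R^3$-valued forms $B^\eps$, smooth on $\cB$, with $B^\eps\to B$ in $L^2$ and $dB^\eps\to dB$ in $L^1$. Then $F(B^\eps)\to0$ in $L^1$. For $y\in\B$, let $A$ be the pullback of $B^\eps$ by $(x,t)\mapsto tx+(1-t)y$. Solve $\partial_tG=A_tG$ with $G(\cdot,0)=1$, and set $g_{\eps,y}:=G(\cdot,1)$. Since $K_j(\cdot,0)=0$, \eqref{eq:transport} yields
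\[
|dg_{\eps,y}-B^\eps g_{\eps,y}|(x)\leq C\int_0^1|F(B^\eps)|\big(tx+(1-t)y\big)\,dt\,.
\]
The integral of the right-hand side over $(x,y)\in\B\times\B$ is at most $C\|F(B^\eps)\|_{L^1}$, as one sees by integrating first in $x$ if $t\geq1/2$ and first in $y$ otherwise. So we can choose $y_\eps$ such that $g_\eps:=g_{\eps,y_\eps}$ satisfies $dg_\eps-B^\eps g_\eps\to0$ in $L^1$. The maps $g_\eps$ are then bounded in $W^{1,1}$, and a subsequence converges a.e.\ to some $g\colon\B\to\S^3$. In the limit, $dg=Bg\in L^p$.

\emph{Step 3: conclusion.} We have $[B,u]=2B\times u=du$, so $d(\bar gug)=\bar g(du-[B,u])g=0$. Thus $\bar gug=h(g_0)$ for a constant $g_0\in\S^3$. By \eqref{eq:equivariance}, $\hat u:=gg_0$ is a lift of $u$, and by \eqref{eq:B}, $2\hat u^*\theta=-2u\cdot B=\eta$.
\end{proof}

\begin{theorem}\label{thm:density}
For $1\leq p<\infty$, the set $C^\infty(\cB;\S^3)$ is strongly dense in $W^{1,p}(\B;\S^3)$ if and only if $p<3$ or $p\geq n$.
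\end{theorem}

\begin{proof}
By \cite{Bethuel91,HangLin}, density holds if and only if $p\geq n$ or $\pi_{\lfloor p\rfloor}(\S^3)=0$. The group $\pi_k(\S^3)$ is trivial for $k=1,2$, while $\pi_k(\S^3)\cong\pi_k(\S^2)\neq0$ for every $k\geq3$, see \cite{IMW}.
\end{proof}

\section{Proofs of the main theorems}

We start with the factorization, on which Theorem~\ref{thm:lifting} depends.

\begin{proof}[Proof of Theorem~\ref{thm:factorization}]
\emph{Step 1: construction of $v$.} Let $U$ be the mollification of $u$ and $w=\Pi\circ U$. By Lemma~\ref{lem:scale}, whose function $\lambda$ we keep, the set
\[
\cO:=\{|U|>1/2\}
\]
is $q$-large, and $|w|=1$ on $\cO$. Define on $\Cyl$
\begin{equation}\label{eq:GV}
A:=\tfrac12\,w\times dw\,,\qquad\partial_tG=A_tG\,,\quad G(\cdot,1)=1\,,\qquad V:=\bar GwG\,.
\end{equation}
By Lemma~\ref{lem:ode}, $G$ and $V$ are tame. On $\cO$ we have $[A_t,w]=(w\times\partial_tw)\times w=\partial_tw$, hence
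\begin{equation}\label{eq:Vfrozen}
\partial_tV=\bar G\big(\partial_tw-[A_t,w]\big)G=0\qquad\text{on }\cO\,.
\end{equation}
By Lemma~\ref{lem:freeze}, $v:=\lim_{t\to0}V(\cdot,t)$ belongs to $X^q(\B;\S^2)$. Since $w(\cdot,t)\to u$ a.e., \eqref{eq:factorization} will follow once we show that $G(\cdot,t)$ converges a.e.\ to a map $g\in W^{s,p}$.

\emph{Step 2: regularity of $g$ for $s\notin\N$.} Here we argue as in Meyer's treatment of compositions \cite{Meyer}. By \eqref{eq:GV}, $\partial_tG=L[\partial_tU]$, where $L[b]:=\frac12\big(w\times d\Pi(U)b\big)G$ is a tame field of linear maps. The Leibniz rule gives
\[
|t^{j+1}\nabla^j\partial_tG|\leq C_j\sum_{i=0}^j|t^{i+1}\nabla^i\partial_tU|\qquad\text{for all }j\geq0\,.
\]
By Lemma~\ref{lem:trace}(ii), $G$ satisfies \eqref{eq:trace}, and Lemma~\ref{lem:trace}(i) provides the limit $g\in W^{s,p}$.

\emph{Step 3: regularity of $g$ for $s=k\in\N$.} Now $q=kp>1$. Set $\tau:=k-\frac12$. By \eqref{eq:GN}, $u\in W^{1,q}\cap W^{\tau,q/\tau}$, so the a.e.\ limit $g$ exists by Step~2. We claim that there is $m\in L^q(\B)$ such that, for $0\leq i\leq k-1$,
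\begin{equation}\label{eq:m}
|t^{i+1}\nabla^i\partial_jU|\leq C\min\{1,tm\}\,,\qquad|t^{i+1}\nabla^i\partial_tU|\leq C\min\{1,tm\}^{\tau}\,.
\end{equation}
Indeed, both left-hand sides are bounded, by tameness. Moreover $t^i\nabla^i\partial_jU=(\nabla^i\rho)_t*\partial_jEu$ is controlled by the maximal function of $\nabla Eu$, which lies in $L^q$ because $q>1$. Finally, \eqref{eq:sup} in $W^{\tau,q/\tau}$ gives $|t^{i+1}\nabla^i\partial_tU|\leq t^\tau b$ for some $b\in L^{q/\tau}$, and $b^{1/\tau}\in L^q$. This proves the claim.

The curvature
\[
F_{jt}(A)=\partial_jw\times\partial_tw-\tfrac12(w\times\partial_jw)\times(w\times\partial_tw)
\]
is bilinear in $(\partial_jU,\partial_tU)$ with tame coefficients, and so is $\bar GF_{jt}(A)G$. By \eqref{eq:transport}, \eqref{eq:m} and the Leibniz rule, we get for $0\leq i\leq k-1$
\[
\int_0^1|\nabla^i\partial_tK_j|\,dt\leq C\int_0^\infty t^{-i-2}\min\{1,tm\}^{k+\frac12}\,dt\leq C\,m^{i+1}\,.
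\]
The middle integral converges at $0$ because $k+\frac12-i-2\geq-\frac12$. Since $K_j(\cdot,1)=0$, dominated convergence shows that $\nabla^iK_j(\cdot,t)$ converges in $L^{q/(i+1)}$ as $t\to0$. Thus $\kappa_j:=\lim_{t\to0}K_j(\cdot,t)$ satisfies
\begin{equation}\label{eq:kappa}
\nabla^i\kappa_j\in L^{q/(i+1)}(\B)\qquad\text{for }0\leq i\leq k-1\,.
\end{equation}
As $U(\cdot,t)\to u$ in $W^{1,q}$ and boundedly a.e., we have $A_j(\cdot,t)\to\frac12u\times\partial_ju$ in $L^q$. Letting $t\to0$ in $\partial_jG=A_jG+GK_j$, we obtain
\begin{equation}\label{eq:dg}
\partial_jg=\tfrac12(u\times\partial_ju)\,g+g\,\kappa_j\,.
\end{equation}
In particular $\nabla g\in L^q$. By \eqref{eq:GN}, $\nabla^\ell u\in L^{q/\ell}$ for $1\leq\ell\leq k$, so \eqref{eq:kappa} also holds with $u\times\partial_ju$ in place of $\kappa_j$. Suppose that $\nabla^\ell g\in L^{q/\ell}$ for $1\leq\ell\leq i$, where $i\leq k-1$. Since $q/(i+1)\geq p\geq1$, the Leibniz rule and H\"older's inequality apply to \eqref{eq:dg} and give $\nabla^{i+1}g\in L^{q/(i+1)}$. By induction, $g\in W^{k,p}$. This completes the proof of \eqref{eq:factorization}.

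\emph{Step 4: proof of {\rm(i)}.} Let $\hat u\in W^{\sigma,r}$ be a lift of $u$, and let $\hat U$ be its mollification. With $P$ as in \eqref{eq:P}, set
\[
\cO':=\cO\cap\{|P_w\hat U|>1/2\}\,,\qquad Y:=\bar G\,\Pi(P_w\hat U)\,.
\]
At a point where $|U-u|\leq1/8$ and $|\hat U-\hat u|\leq1/8$, we have $w\in\S^2$ and $|w-u|\leq1/4$. Since $P_u\hat u=\hat u$, at such a point
\[
|P_w\hat U-\hat u|\leq|P_w(\hat U-\hat u)|+|P_w\hat u-P_u\hat u|\leq\tfrac18+\tfrac18\,,
\]
and the point lies in $\cO'$. Applying Lemma~\ref{lem:scale} to $u$ and to $\hat u$, and taking the smaller of the two scales, we see that $\cO'$ is $q$-large.

The map $Y$ is tame. On $\cO'$, $\Pi(P_w\hat U)$ lies in $h^{-1}(w)$, so that $|Y|=1$ and $h(Y)=V$ by \eqref{eq:equivariance}. In view of \eqref{eq:Vfrozen}, $\partial_tY$ is tangent to the fibre there, that is,
\[
\partial_tY=\alpha\,Y\qi\quad\text{on }\cO'\,,\qquad\text{where }\alpha:=(Y\qi)\cdot\partial_tY\,.
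\]
The real function $\alpha$ is defined on all of $\Cyl$, and $t\alpha$ is tame. Let $\Phi$ solve $\partial_t\Phi=-\alpha\,\qi\,\Phi$ with $\Phi(\cdot,1)=1$. It is $\S^1$-valued, and tame by Lemma~\ref{lem:ode}. Hence $Z:=Y\Phi$ is tame, and
\[
\partial_tZ=0\,,\qquad|Z|=1\,,\qquad h(Z)=V\qquad\text{on }\cO'\,.
\]
By Lemma~\ref{lem:freeze}, $\hat v:=\lim_{t\to0}Z(\cdot,t)$ is a lift of $v$ in $X^q$. As $X^q\subset W^{s,p}$, \eqref{eq:rotate} gives a lift of $u$ in $W^{s,p}$.

\emph{Step 5: proof of {\rm(ii)}.} Let $q\geq n$ and $(x_0,t_0)\in\Cyl\setminus\cO$. Since $|\nabla U|\leq C/t$, we have $|U(\cdot,t_0)|\leq3/4$ on $\B\cap B_{ct_0}(x_0)$ for a fixed $c\in(0,1)$. By Lemma~\ref{lem:scale}, $\lambda<t_0$ a.e.\ on this set, so
\[
\int_{\{\lambda<t_0\}}\lambda^{-q}\geq c'\,t_0^{n-q}\geq c'>0\,.
\]
The left-hand side tends to $0$ with $t_0$. Therefore $\cO\supset\cB\times(0,t_1]$ for some $t_1>0$, and $v=V(\cdot,t_1)$ by \eqref{eq:Vfrozen}.
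\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
The case $(s,p)=(1,1)$ is contained in Lemma~\ref{lem:average}, so we exclude it. Let $q:=sp$. Given $u\in W^{s,p}(\B;\S^2)$, we use the factorization $u=gv\bar g$ and the notation of the previous proof.

\emph{Proof of {\rm(i)}.} By \eqref{eq:rotate}, it suffices to lift $v$ in $W^{s,p}$. If $q\geq n$, then $v$ is smooth on $\cB$, and it has a smooth lift by the Poincar\'e lemma and Proposition~\ref{prop:first}. If $q<2$, choose $r$ with $\max\{1,q\}<r<2$ and set $\sigma:=q/r<1$. Since $v\in X^q\subset W^{\sigma,r}$, Lemma~\ref{lem:average} gives a lift of $v$ in $W^{\sigma,r}$. Theorem~\ref{thm:factorization}(i), applied to $v\in W^{s,p}$ in place of $u$, then gives a lift of $v$ in $W^{s,p}$.

\emph{Proof of {\rm(ii)} for $s\geq1$.} By \eqref{eq:GN}, $u\in W^{1,q}$, and by Proposition~\ref{prop:first}, \eqref{eq:criterion} has a solution in $L^q$ exactly when $u$ has a lift in $W^{1,q}$. A lift in $W^{s,p}$ belongs to $W^{1,q}$, again by \eqref{eq:GN}. Conversely, if $u$ has a lift in $W^{1,q}$, it has one in $W^{s,p}$ by Theorem~\ref{thm:factorization}(i).

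\emph{Proof of {\rm(ii)} for $s<1$.} If $u$ has a lift in $W^{s,p}$, then $v$ has one in $X^q\subset W^{1,q}$ by Theorem~\ref{thm:factorization}(i). If $v$ has a lift in $W^{1,q}$, then $u$ has one in $W^{s,p}$ by \eqref{eq:GN} and \eqref{eq:rotate}. By Proposition~\ref{prop:first}, $u$ therefore has a lift in $W^{s,p}$ if and only if $v^*\om$ has a primitive in $L^q$. It remains to prove that
\begin{equation}\label{eq:Jv}
Ju=v^*\om+d\zeta\qquad\text{for some }\zeta\in L^q\big(\B;\oneforms\big)\,.
\end{equation}
First, the integrand in \eqref{eq:J} is $O(t^{-2})$. It vanishes on $\cO$, where the three derivatives lie in the plane $w^\perp$. So the integrals converge a.e., and $|Ju|\leq C\lambda^{-2}\in L^{q/2}$ follows from the bound $O(t^{-3})$ on a product of three first derivatives of $w$; it is this last bound, rather than the $O(t^{-2})$ bound for the factor $\partial_jw\times\partial_\ell w$ alone, that applies to the full integrand.

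Consider on $\Cyl$ the smooth forms
\[
\beta:=2\,w\cdot(dG\,\bar G)\,,\qquad\Xi:=w^*\om+d\beta\,.
\]
By tameness, $|\Xi|\leq Ct^{-2}$. We claim that
\begin{equation}\label{eq:Xi}
\Xi=V^*\om\qquad\text{on }\cO\,.
\end{equation}
Near a point of $\cO$, let $W$ be a smooth lift of $w$. Then $W':=\bar GW$ is a lift of $V$, and $dW'\,\overline{W'}=\bar G\,(dW\,\overline W-dG\,\bar G)\,G$. The second identity in \eqref{eq:B} gives $2(W')^*\theta=2W^*\theta+\beta$. Applying $d$ and using \eqref{eq:theta}, we get \eqref{eq:Xi}.

Write $\Xi=\Xi_t+dt\wedge\xi_t$, where $\Xi_t$ and $\xi_t$ are forms on $\B$ of degrees $2$ and $1$. We have $\Xi_1=0$, because $w(\cdot,1)=0$. The terms containing $dt$ in the identity $d\Xi=w^*d\om$ read
\[
\partial_t\Xi_t-d\xi_t=3\sum_{j<\ell}\partial_tw\cdot(\partial_jw\times\partial_\ell w)\,dx^j\wedge dx^\ell\,,
\]
where $d$ now acts in $x$ only. Integrating over $(\eps,1)$, we find
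\begin{equation}\label{eq:homotopy}
\Xi_\eps+d\Big(\int_\eps^1\xi_t\,dt\Big)=-3\sum_{j<\ell}\Big(\int_\eps^1\partial_tw\cdot(\partial_jw\times\partial_\ell w)\,dt\Big)dx^j\wedge dx^\ell\,.
\end{equation}
By \eqref{eq:Xi}, \eqref{eq:Vfrozen} and Lemma~\ref{lem:freeze}, for a.e.\ $x$ and all $t\leq\lambda(x)$ we have $\xi_t(x)=0$ and $\Xi_t(x)=v^*\om(x)$. Combined with $|\Xi|\leq Ct^{-2}$, this gives
\[
\int_0^1|\xi_t|\,dt\leq C\lambda^{-1}\in L^q\,,\qquad|\Xi_\eps|\leq C\lambda^{-2}\in L^{q/2}\,.
\]
As $q\geq2$, dominated convergence lets us send $\eps\to0$ in \eqref{eq:homotopy} in $\mathcal D'(\B)$. We obtain \eqref{eq:Jv} with $\zeta:=\int_0^1\xi_t\,dt$.

\emph{Proof of {\rm(iii)}.} Let $2\leq q<n$. We first exhibit a map $u\in W^{1,q}(\B;\S^2)$ with no lift in $W^{1,q}$. Such maps are known from \cite{BC,Bethuel20}, and Proposition~\ref{prop:first} makes the verification short.

Let $f\colon\R^2\to\S^2$ be smooth and $\mathbb Z^2$-periodic, of degree one on the torus. Then $f^*\om=e\,dy^1\wedge dy^2$, where the periodic function $e$ has mean $4\pi$. Let $\phi\in C_c^\infty(\B;\R^2)$ equal $(x^1,x^2)$ on $B_{1/2}$, and set $u_N:=f(N\phi)$. Then $|\nabla u_N|\leq CN$, and $u_N=f(0)$ near $\partial\B$. Fix $\psi\in C_c^\infty(B_{1/2})$ with integral one. If $d\eta=u_N^*\om$, then
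\[
\int_{\B}(\eta_1\partial_2\psi-\eta_2\partial_1\psi)=N^2\int_{\B}e(Nx^1,Nx^2)\,\psi(x)\,dx=(4\pi+o(1))N^2\,,
\]
so $\|\eta\|_{L^q}\geq cN^2$ for large $N$.

Choose disjoint balls in $\B$ of radii $r_k:=c_0\,2^{-2qk/(n-q)}$, $k\geq1$, which is possible for small $c_0$. Let $u$ be a rescaled copy of $u_{2^k}$ on the $k$-th ball, and $u:=f(0)$ elsewhere. By scaling,
\[
\int_{\B}|\nabla u|^q\leq C\sum_kr_k^{n-q}\,2^{qk}<\infty\,,\qquad\text{while}\qquad\int_{\B}|\eta|^q\geq c\sum_{k\geq k_0}r_k^{n-q}\,2^{2qk}=\infty
\]
for any primitive $\eta$ of $u^*\om$. Thus $u\in W^{1,q}$ has no lift in $W^{1,q}$.

Now factorize $u=gv\bar g$ with $g\in W^{1,q}$ and $v\in X^q\subset W^{s,p}$. If $v$ had a lift in $W^{s,p}$, then Theorem~\ref{thm:factorization}(i), applied to $v\in W^{1,q}$, would give a lift of $v$ in $W^{1,q}$. By \eqref{eq:rotate}, $u$ would have one too, a contradiction. So $v$ is the required map.
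\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
By Proposition~\ref{prop:first}, the map $\hat u\mapsto(h\circ\hat u,\,2\hat u^*\theta)$ sends $W^{1,p}(\B;\S^3)$ onto $\mathcal P$. It preserves smoothness and, by dominated convergence, it is strongly continuous. As in \cite{GLZ}, density of smooth maps in $W^{1,p}(\B;\S^3)$ therefore implies density of smooth pairs in $\mathcal P$.

Conversely, assume that smooth pairs are dense in $\mathcal P$, and let $\hat u\in W^{1,p}(\B;\S^3)$. Choose smooth $(u_k,\eta_k)\in\mathcal P$ converging to $(u,\eta):=(h\circ\hat u,\,2\hat u^*\theta)$. The associated forms in \eqref{eq:liftODE} satisfy $B^k\to B$ in $L^p$, and Proposition~\ref{prop:first} provides $\hat u_k\in C^\infty(\cB;\S^3)$ with $d\hat u_k=B^k\hat u_k$. These maps are bounded in $W^{1,p}$, so a subsequence converges a.e.\ to some $g\colon\B\to\S^3$. Then $d\hat u_k\to Bg$ in $L^p$, which means that $\hat u_k\to g$ strongly in $W^{1,p}$ and $dg=Bg$. Since also $d\hat u=B\hat u$, the map $g_0:=\bar g\hat u$ is constant, and $\hat u_kg_0\to\hat u$ in $W^{1,p}$.

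The two density properties are thus equivalent, and Theorem~\ref{thm:density} concludes the proof.
\end{proof}

\end{document}
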